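\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mue}{\mu_{\rm eff}}
\newcommand{\Qw}{Q_{\rm w}}
\newcommand{\Qm}{Q_{\rm m}}
\newcommand{\qq}{\mathfrak q}
\newcommand{\cW}{\mathcal W}
\newcommand{\sW}{\mathsf W}
\newcommand{\vev}[1]{\langle #1\rangle}

\title{The $1/6$ BPS Wilson loop in ABJM theory\\ to all instanton orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the $n$-wound $1/6$ BPS Wilson loop in the grand canonical ensemble of the ABJM matrix model, to all orders in world-sheet and membrane instantons. Its world-sheet functions were previously found order by order, for low winding numbers, by a bootstrap based on an ansatz. We obtain them in closed form for every $n$, as averages over the pairs of partitions that enter the topological vertex sum for local $\mathbb P^1\times\mathbb P^1$. The derivation starts from the matrix integral, uses no ansatz and controls the remainder. It applies to every real level $k>2n$, integers included, and proves that the spurious poles of the two kinds of instantons cancel to all orders.
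\end{abstract}

\section{Introduction}

The sphere partition function and the circular Wilson loops of ABJM theory \cite{ABJM} are computed by a matrix model \cite{KWY}. At large rank and fixed level $k$, this model is best described as a Fermi gas at large chemical potential $\mu$ \cite{MP}. Its observables then receive two kinds of exponentially small corrections: world-sheet instantons of order $e^{-4\mu/k}$ and membrane instantons of order $e^{-2\mu}$. For the grand potential \cite{HMO,HMMO} and for the $1/2$ BPS Wilson loop \cite{GKM,HHMO}, topological strings on local $\mathbb P^1\times\mathbb P^1$ predict these corrections to all orders.

No such formula has been available for the $1/6$ BPS loop. This loop was studied semiclassically in \cite{KMSS}, and its planar limit is known in closed form for any winding number $n$ \cite{Preti}. At finite $k$, Okuyama \cite{Okuyama} fitted the first instanton corrections to numerical data. Boldis, Korchemsky and Testa derived the perturbative part \cite{BKT1} and then bootstrapped the instanton corrections \cite{BKT2}. They found that the part of the loop which is absent from the $1/2$ BPS combination has the form
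\begin{equation}\label{BKT}
\frac{i^ne^{2n\mue/k}}{k\sin(2\pi n/k)}\,f_{\rm m}f_{\rm w}\Big[\frac{\mue}{\pi}-kV_{\rm m}+Y_{\rm w}\Big].
\end{equation}
Here $\mue$ is an effective chemical potential, $f_{\rm m}$ and $V_{\rm m}$ are membrane series, and $f_{\rm w}$ and $Y_{\rm w}$ are world-sheet series.

That analysis leaves three questions open. The functions $f_{\rm w}$ and $Y_{\rm w}$ are known only to finite order for $n\le5$, and to first order for general $n$. The form of the large-$\mu$ expansion is an input. Finally, $V_{\rm m}$ is fixed by requiring that spurious poles in $k$ cancel.

In this paper we settle all three. We give $f_{\rm w}$ and $Y_{\rm w}$ in closed form, see \eqref{fw} and \eqref{Yw}, and we prove that the resulting series is the asymptotic expansion of the matrix model for every $n\ge1$ and every real $k>2n$. The cancellation of poles is a consequence.

We use several established tools. These are integrable kernels and their discrete version \cite{IIKS,Borodin}, the small-norm estimate for Riemann--Hilbert problems \cite{DZ}, and meromorphic solutions of the Baxter equation of the type introduced for Toda chains \cite{GP,KLS}. The passage from Cauchy determinants to sums over partitions follows the idea of \cite{GL}. The observation that a second, dual difference equation controls the Wilson loops is due to \cite{BKT1}.

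Section~\ref{sec2} introduces the ingredients and states the result. In Section~\ref{sec3} we express the Wilson loop through a Lax matrix and determine this matrix at large $\mu$. In Section~\ref{sec4} we evaluate the loop, extend the result to rational levels and compare it with \cite{BKT2}. Section~\ref{sec5} contains concluding remarks, and two auxiliary arguments are given in the appendices.

\section{From the Fermi gas to the topological vertex}\label{sec2}

\subsection{Matrix model}

The unnormalized $1/6$ BPS loop is \cite{KWY}
\begin{equation}\label{MM}
W_n(N,k)=\frac1{(N!)^2}\int\prod_{i=1}^N\frac{ds_i\,dt_i}{(2\pi)^2}\frac{w(s_i)}{w(t_i)}\,
\det\bigg[\frac1{2\cosh\frac{s_i-t_j}2}\bigg]^2\sum_{i=1}^Ne^{ns_i},\qquad w(s)=e^{\frac{iks^2}{4\pi}} .
\end{equation}
Omitting the last sum gives the partition function $Z(N,k)$. We evaluate the Fresnel integrals on the contours
\begin{equation}
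s_i\in\Gamma_1=\{y+i\theta_1\tanh y\},\qquad t_i\in\Gamma_2=\{y-i\theta_2\tanh y\},\qquad y\in\mathbb R,
\end{equation}
with $\theta_1,\theta_2>0$ and $\theta_1+\theta_2<\pi$. They converge absolutely for $k\theta_1>2\pi n$, which can be arranged when $k>2n$. Rotating both contours by the phase of $k^{-1/2}$ continues them analytically to a complex neighbourhood of this half-line. We study
\begin{equation}
\Xi=1+\sum_{N\ge1}z^NZ(N,k),\qquad \cW_n=\frac1\Xi\sum_{N\ge1}z^NW_n(N,k),\qquad z=e^\mu .
\end{equation}
Throughout the paper
\begin{equation}
\qq=e^{i\pi k},\qquad \delta=\frac{4\pi i}k,\qquad q=e^{\delta},\qquad [j]=q^{j/2}-q^{-j/2},\qquad C_j=\frac{q^{j/2}+q^{-j/2}}{[j]},
\end{equation}
and the instanton parameters are $\Qw=e^{-4\mue/k}$ and $\Qm=e^{-2\mue}$.

\subsection{Membrane functions}\label{sec:K}

Put $\alpha=e^{\mue+i\pi k/4}$ and consider the following equation for a function $K(x)$ and a constant $\Delta$:
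\begin{equation}\label{Keq}
K(x/\qq)-K(x)=\alpha^{-2}T(x)\big[\Delta K(x)-\qq\,T(\qq x)K(\qq x)\big],\qquad
T(x)=\frac1{(1+\frac x\alpha)(1+\frac1{\alpha x})} .
\end{equation}
It has a unique solution of the form
\begin{equation}\label{Kans}
K(x)=1+\sum_{j\ge1}\big(c_j^+f_j^+(x)+c_j^-f_j^-(x)\big),\qquad f_j^\pm(x)=\frac1{1+\qq^jx\alpha^{\mp1}},
\end{equation}
in which $\Delta$ and $c_j^\pm=O(\alpha^{-2j})$ are formal series in $\alpha^{-2}$ with coefficients rational in $\qq$.

To see this, note that $T=(f_0^+-f_0^-)/(1-\alpha^{-2})$ and that a product of distinct $f$'s is a linear combination of the factors, with coefficients regular at $\alpha^{-2}=0$. The right-hand side of \eqref{Keq} is therefore $\sum_{j\ge0}(b_j^+f_j^++b_j^-f_j^-)$. It vanishes at $x=0$, so $\sum_j(b_j^++b_j^-)=0$. The left-hand side is $\sum_\pm\sum_jc_j^\pm(f_{j-1}^\pm-f_j^\pm)$. At each order the single condition $\sum_jb_j^+=0$ fixes $\Delta$, and then $c_j^\pm=-\sum_{l\ge j}b_l^\pm$.

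We define $\mue(\mu)$ and a series $\widetilde J_b$ in $\Qm$ by
\begin{equation}\label{mueff}
e^{\mu}=e^{\mue}\big(1+(1+\Delta)\alpha^{-2}\big),\qquad
K(0)=\exp\Big(\frac{\mu-\mue}2-\frac{i\pi}2\widetilde J_b\Big).
\end{equation}
This is a form of the computation of quantum periods in \cite{ACDKV,HMMO}. In the notation of \cite{BKT2},
\begin{equation}\label{fm}
f_{\rm m}=\frac{\partial\mue}{\partial\mu},\qquad V_{\rm m}=-\frac\pi4\frac{\partial\widetilde J_b}{\partial\mue},\qquad
\widetilde\varphi=-\frac{2\mue^2}{\pi k}+\frac\pi{3k}+\frac\pi2-\frac{\pi k}{24}-\pi\widetilde J_b .
\end{equation}
Appendix~\ref{appA} shows that these series are real for real $k$.

\subsection{World-sheet functions}

For a box $\square$ of a partition $\lambda$, let $c(\square)$ be its column number minus its row number, and let $h(\square)$ be its hook length. We set $\kappa_\lambda=2\sum_\square c(\square)$ and
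\begin{equation}
p_j(\lambda)=\frac1{[j]}+[j]\sum_{\square\in\lambda}q^{jc(\square)},\qquad
\tilde p_j(\lambda)=\frac1\delta\frac{\partial}{\partial j}p_j(\lambda).
\end{equation}
With $Q=-\Qw$, the topological vertex sum for local $\mathbb P^1\times\mathbb P^1$ at equal K\"ahler parameters reads \cite{AKMV,IK}
\begin{equation}\label{vertex}
e^{J_{\rm WS}}=\sum_{\lambda,\nu}\mathcal Z_{\lambda\nu},\qquad
\mathcal Z_{\lambda\nu}=\frac{Q^{|\lambda|+|\nu|}\,q^{(\kappa_\nu-\kappa_\lambda)/2}}{\prod_{\lambda}[h]^2\prod_{\nu}[h]^2}
\exp\Big(-2\sum_{j\ge1}\frac{Q^j}jp_{-j}(\lambda)p_j(\nu)\Big).
\end{equation}
Let $\vev{\cdots}_{\rm top}$ denote the normalized average with these weights. We define
\begin{align}
f_{\rm w}&=[n]\,\vev{p_n(\lambda)-3Q^np_n(\nu)}_{\rm top},\qquad
h_{\rm w}=[n]\,\vev{p_n(\lambda)+Q^np_n(\nu)}_{\rm top},\label{fw}\\
f_{\rm w}Y_{\rm w}&=-i[n]\,\vev{\mathcal O_n}_{\rm top},\label{Yw}
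\end{align}
where
\begin{align}
\mathcal O_n={}&\sum_{j=1}^{n-1}\Big(p_j(\lambda)p_{n-j}(\lambda)+2Q^jp_{n-j}(\lambda)p_j(\nu)-Q^np_j(\nu)p_{n-j}(\nu)\Big)\notag\\
&+4\sum_{j\ge1}Q^{n+j}p_{-j}(\lambda)p_{n+j}(\nu)-2\tilde p_n(\lambda)-2Q^n\tilde p_n(\nu).\label{On}
\end{align}
Each order in $Q$ is a finite sum. Combining $q\to1/q$ with the transposition of both partitions shows that $f_{\rm w}$, $h_{\rm w}$ and $Y_{\rm w}$ are real for real $k$.

\subsection{Main result}

Introduce the function
\begin{equation}
J(\mu)=\frac{2\mue^3}{3\pi^2k}+\Big(\frac1{3k}+\frac k{24}+\widetilde J_b\Big)\mue+J_{\rm WS}.
\end{equation}
It has the form of the grand potential of \cite{HMMO}, without the terms that are periodic in $\mu$. We use it only as a definition, and only through
\begin{equation}\label{Em}
E_m=e^{J(\mu+2\pi im)-J(\mu)}=\Qw^{2m^2}e^{2im(\frac\pi2-\widetilde\varphi)}q^{\frac m3(1-4m^2)}e^{J_{\rm WS}(\mu+2\pi im)-J_{\rm WS}(\mu)} .
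\end{equation}

\paragraph{Theorem.} \emph{For every integer $n\ge1$ and every real $k>2n$, as $\mu\to+\infty$,}
\begin{equation}\label{main}
\cW_n\sim\frac{\sum_{m\in\mathbb Z}E_m\,\sW_n(\mu+2\pi im)}{\sum_{m\in\mathbb Z}E_m},
\end{equation}
\emph{where}
\begin{equation}\label{Wn}
\sW_n(\mu)=\frac{i^ne^{2n\mue/k}}{k\sin(2\pi n/k)}\Big\{f_{\rm m}f_{\rm w}\Big[\frac\mue\pi-kV_{\rm m}+Y_{\rm w}\Big]-\frac{ik}4h_{\rm w}\Big\}.
\end{equation}
\emph{At rational $k$, the poles of the coefficients cancel among the terms with equal exponents. This happens separately in $\sW_n$ and in each $E_m$.}

\medskip
The meaning of \eqref{main} is as follows. Expanded at large $\mu$, its right-hand side is a sum of terms
\begin{equation}\label{terms}
P_{l\ell j}(\mu,k)\,\exp\Big[\frac{2n\mu}k-\Big(\frac{4l}k+2\ell\Big)\mu+\frac{4ij\mu^2}{\pi k}\Big],\qquad l,\ell\ge0,\quad|j|\le l/2,
\end{equation}
with $P_{l\ell j}$ polynomial in $\mu$ and meromorphic in $k$. Fix $k_0>2n$ and $\Lambda>0$, and let $\cW_n^\Lambda$ be the sum of the terms with $4l/k_0+2\ell<\Lambda$. Then $\cW_n^\Lambda$ is regular at $k=k_0$, and there
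\begin{equation}\label{error}
\cW_n-\cW_n^\Lambda=O\big(\mu^Ce^{(2n/k_0-\Lambda)\mu}\big)
\end{equation}
for some $C$.

The term with $h_{\rm w}$ is the one that survives in the $1/2$ BPS combination, and it has the form expected from \cite{HHMO}. Our subject is the remaining term, which is \eqref{BKT} with all of its ingredients now explicit.

\section{From the Fermi gas to Riemann--Hilbert}\label{sec3}

From now on $Z=e^s$, a prime denotes $\partial_s$ and a dot denotes $\partial_\mu$. The matrices $\sigma_3$ and $\sigma_\pm=(\sigma_1\pm i\sigma_2)/2$ are built from the Pauli matrices.

\subsection{Exact relations}

We shall use the following property of integrable kernels twice \cite{IIKS,Borodin}. Let $m_+$ and $m_-$ be finite complex measures with separated supports on the cylinder $\mathbb C/2\pi i\mathbb Z$, and put
\begin{equation}\label{tau}
\tau=\sum_{N\ge0}\frac1{(N!)^2}\int\prod_{i=1}^Ndm_+(s_i)\,dm_-(t_i)\,\det\bigg[\frac1{2\sinh\frac{s_i-t_j}2}\bigg]^2 .
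\end{equation}
By Andr\'eief's identity, $\tau$ is the Fredholm determinant of the system
\begin{equation}\label{inteq}
\mathbf Y_1(s)=\binom10+\int\frac{\mathbf Y_2(t)\,dm_-(t)}{1-e^{s-t}},\qquad
\mathbf Y_2(s)=\binom01+\int\frac{\mathbf Y_1(t)\,dm_+(t)}{1-e^{s-t}} .
\end{equation}
If $\tau\ne0$, the matrix $Y=(\mathbf Y_1,\mathbf Y_2)$ exists, is unique and has unit determinant. Since the commutator of the kernel with $e^s$ has rank one, the resolvent is given by the entries of $Y^{-1}(t)Y(s)/(1-e^{s-t})$. Its diagonal yields
\begin{equation}\label{density}
\frac{\delta\log\tau}{\delta m_\pm(s)}=\tr\big(Y^{-1}Y'\sigma_\pm\big).
\end{equation}

For the ABJM model, take $dm_+=\frac{iz}{2\pi}w(s)\,ds$ on $\Gamma_1$, and put the mass $dm_-=\frac i{2\pi}dt/w(t)$ at the point $t+i\pi$, with $t\in\Gamma_2$. Then $\tau=\Xi$ and
\begin{equation}\label{Wrho}
\cW_n=\int_{\Gamma_1}Z^n\varrho(s)\,ds,\qquad\varrho=\frac{izw}{2\pi}\det(\mathbf Y_1,\mathbf Y_1').
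\end{equation}
The matrix $Y$ is bounded, tends to $1$ as ${\rm Re}\,s\to+\infty$ and has a limit $Y_0$ as ${\rm Re}\,s\to-\infty$.

Let $\mathbf A(s)=\mathbf Y_1(s)$ in the strip between the curves $\Gamma_2\pm i\pi$, and $\mathbf B(s)=\mathbf Y_2(s+i\pi)$ in the strip between $\Gamma_1\pm i\pi$. The jumps of $Y$ across $\Gamma_1$ and $\Gamma_2+i\pi$ become
\begin{equation}\label{AB}
\mathbf B(s+i\pi)-\mathbf B(s-i\pi)=zw(s)\mathbf A(s),\qquad
\mathbf A(s+i\pi)-\mathbf A(s-i\pi)=\frac{\mathbf B(s)}{w(s)} .
\end{equation}
These relations continue $\mathbf A$ and $\mathbf B$ to entire functions. Whenever we shift $s$ by $\delta$, we understand $Y$ as the entire matrix $(\mathbf A(s),\mathbf B(s+i\pi))$.

\subsection{Lax matrix}

Since $w(s+\delta)=w(s)/(qZ^2)$, the matrix $Y(s+\delta)(q^{1/2}Z)^{-\sigma_3}$ is also made of solutions of \eqref{AB}. Hence
\begin{equation}\label{Lax}
Y(s+\delta)=L\,Y(s)\,(q^{1/2}Z)^{\sigma_3},
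\end{equation}
where $L$ is entire, $2\pi i$-periodic and of unit determinant.

Assume for the moment that $k$ is large, and take $\theta_1=\theta_2=\pi/3$. The contours can then be displaced by $\delta$, and the integrals \eqref{inteq} have expansions in $1/Z$ to high order. It follows that $L$ is a Laurent polynomial with powers $Z^{-1},Z^0,Z$, and that at infinity
\begin{equation}\label{shape}
L=\begin{pmatrix}O(1/Z)&O(1)\\O(1)&q^{1/2}Z+O(1)\end{pmatrix}.
\end{equation}
The coefficients of $Z^{\pm1}$ in $L$ are degenerate matrices, so $L^{-1}L'$ also contains only the powers $Z^{-1},Z^0,Z$.

For any $L$ of the form \eqref{shape} with unit determinant, equation \eqref{Lax} has a unique formal solution $\widehat Y=1+\sum_j\widehat Y_jZ^{-j}$. One finds its second column recursively from $L$, and its first column from $L^{-1}$. The result is that $\widehat Y_j$ is a polynomial in the expansion coefficients of $L$, with denominators $1-q^l$, $l\le j$.

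Put $\mathcal N=\frac{izw}{2\pi}Y\sigma_+Y^{-1}$. Equation \eqref{Lax} gives
\begin{equation}\label{shiftrho}
\varrho(s+\delta)-\varrho(s)=\tr(L^{-1}L'\mathcal N).
\end{equation}
Only $m_+$ depends on $\mu$. Therefore $\dot YY^{-1}$ jumps only across $\Gamma_1$, by $2\pi i\mathcal N$, and
\begin{equation}\label{Ydot}
\dot YY^{-1}=\int_{\Gamma_1}\frac{\mathcal N(t)\,dt}{1-e^{s-t}} .
\end{equation}
We multiply \eqref{shiftrho} by $Z^n$, integrate over $\Gamma_1$ and read off the moments of $\mathcal N$ from \eqref{Ydot}. Writing $[Z^{-n}]$ for the coefficient of $Z^{-n}$, we obtain
\begin{equation}\label{master}
(1-q^{-n})\cW_n=[Z^{-n}]\tr\big(L^{-1}L'\,\partial_\mu\widehat Y\,\widehat Y^{-1}\big)-[Z^{-n}]\tr\big(L^{-1}L'\,\dot Y_0Y_0^{-1}\big).
\end{equation}
The second term is present only for $n=1$.

Both $L$ and $Y_0$ are meromorphic in $k$ near the positive axis. By analytic continuation, the form of $L$ and the identity \eqref{master} hold near the whole half-line $k>2n$. This identity is exact in $\mu$, and plays for all $n$ the role of the relations found recursively in \cite{BKT1}.

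\subsection{Baxter equation at large $\mu$}

Fix $k_0>2n$ and an integer $M$, and truncate the series of Section~\ref{sec:K} at order $\alpha^{-2M}$. Until Section~\ref{sec:rat} we take $k$ on the circle $|k-k_0|=\mu^{-3}$. Everything below also applies at a fixed irrational $k$.

At a given $M$, only finitely many denominators $1-q^j$ and $1-\qq^j$ occur. On the circle they are bounded below by a multiple of $\mu^{-3}$, so they cost only powers of $\mu$. We call a quantity \emph{moderate} if it is $O(e^{C\mu})$ with $C$ independent of $M$. We call it \emph{negligible} if it is $O(e^{-C_M\mu})$ with $C_M\to\infty$ as $M\to\infty$. The sign $\simeq$ means equality up to negligible terms, all series being truncated at an order that grows with $M$.

The estimates remain valid when $\mu$ is given a complex increment of size $\mu^{-3}$, so by Cauchy's formula they can be differentiated in $\mu$. Appendix~\ref{appB} shows that $\Xi\ne0$ for these $\mu$, on the circle and inside it.

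Eliminating $\mathbf B$ from \eqref{AB} gives, for each component $A$ of $\mathbf A$,
\begin{equation}\label{Baxter}
x^{-1}A(s+2\pi i)+xA(s-2\pi i)=\big(ze^{i\pi k/4}+x+x^{-1}\big)A(s),\qquad x=e^{ks/2}.
\end{equation}
To solve it we use $g(s)=1/\Phi_b\big(-b(s+i\pi)/2\pi\big)$, where $\Phi_b$ is Faddeev's quantum dilogarithm and $b^2=k/2$ \cite{FKV}. It satisfies
\begin{gather}
g(s-2\pi i)=(1+e^{-ks/2})g(s),\qquad g(s-\tfrac\delta2)=(1-e^{-s})g(s+\tfrac\delta2),\notag\\
g(s-i\pi)g(-s-i\pi)=c_0\,e^{-iks^2/8\pi},\qquad c_0=e^{-\frac{i\pi k}{24}-\frac{i\pi}{6k}},\label{g}\\
\log g(s)\sim-\sum_{j\ge1}\frac{e^{-js}}{j[j]}+\sum_{j\ge1}\frac{(-1)^je^{-jks/2}}{j(1-\qq^j)}\qquad({\rm Re}\,s\to+\infty).\notag
\end{gather}
Its poles lie at $r\delta+2\pi ij$ and its zeros at $-r\delta-2\pi i(j+1)$, with $r=\frac12,\frac32,\dots$ and $j\ge0$. We put
\begin{equation}
\xi=\frac{2\mue}k+\frac{i\pi}2,\qquad a=e^\xi,\qquad\phi(s)=g(s-\xi)g(s+\xi),
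\end{equation}
so that $\alpha=e^{k\xi/2}$ and $Q=a^{-2}$. Then
\begin{equation}\label{phi}
\frac{\phi(s)}{\phi(s-2\pi i)}=\frac{xT(x)}\alpha,\qquad\phi(s-i\pi)\phi(-s-i\pi)=\frac{c_0^2}{w(\xi)w(s)} .
\end{equation}
For $A^\uparrow(s)=\phi(s)K(x)$, equation \eqref{Baxter} reduces to \eqref{Keq} together with the first relation in \eqref{mueff}. We complete this solution by
\begin{gather}
B^\uparrow(s)=w(s)\big[A^\uparrow(s+i\pi)-A^\uparrow(s-i\pi)\big],\qquad A^\downarrow(s)=\frac{A^\uparrow(-s)}\chi,\qquad B^\downarrow(s)=-\frac{B^\uparrow(-s)}\chi,\notag\\
\chi=\frac{c_0^2K(0)}{w(\xi)}\simeq\exp\Big[\frac\mu2+\frac i2\Big(\widetilde\varphi-\frac\pi2-\frac\pi k\Big)\Big].\label{chi}
\end{gather}
Let $\Phi$ be the matrix on the cylinder with rows $\uparrow$ and $\downarrow$, built from these functions in the same way as $Y$ is built from $\mathbf A$ and $\mathbf B$. It has the following properties.

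\paragraph{Jumps and limits.} The second relation in \eqref{AB} holds exactly. The first holds up to $w(s)\phi(\pm s)$ times a negligible rational function of $x$ that is bounded at $0$ and $\infty$. This error decays exponentially along $\Gamma_1$. By \eqref{g} and \eqref{phi}, $\Phi$ is moderate away from its poles, tends to $1$ at $+\infty$ and tends to
\begin{equation}
\Phi_0=\begin{pmatrix}0&-\chi\\1/\chi&0\end{pmatrix}
\end{equation}
at $-\infty$. Moreover,
\begin{equation}\label{Phishift}
\Phi(s+\delta)=\ell^{-\sigma_3}\Phi(s)(q^{1/2}Z)^{\sigma_3},\qquad\ell(s)=2\cosh(s+\tfrac\delta2)-2\cosh\xi .
\end{equation}

\paragraph{Determinant.} From \eqref{phi} we get
\begin{equation}
K(0)\det\Phi=K(x)K(1/\qq x)-\qq\alpha^{-2}T(x)T(\qq x)K(1/x)K(\qq x).
\end{equation}
For the untruncated series this Wronskian is invariant under $x\to\qq x$. At each order in $\alpha^{-2}$ its partial fraction decomposition is finite, so it is constant. Taking $x\to\infty$ gives $\det\Phi=1$ for the series, and $\det\Phi\simeq1$ after truncation.

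\paragraph{Poles.} Introduce the sites
\begin{equation}
i=(\epsilon,r),\qquad s_i=\epsilon\xi+r\delta,\qquad Z_i=e^{s_i},\qquad\eta_i={\rm sign}\,r,\qquad\epsilon=\pm,\quad r\in\mathbb Z+\tfrac12 .
\end{equation}
The zeros of $\phi$ cancel the poles of $K$ with $r<0$. Thus, modulo $2\pi i$, the row $\uparrow$ has simple poles only at sites with $r>0$, and the row $\downarrow$ only at sites with $r<0$. After truncation, finitely many of them lie in the two strips. We choose $\theta_1$ and $\theta_2$ so that the contours avoid the sites in use.

For $r>0$ and untruncated $K$, the residues of $A^\uparrow$ and the values of $A^\downarrow$ at the points $s_i+2\pi ij$ solve the same recursion in $j$. Their Wronskian vanishes because $\det\Phi$ has no pole, so they are proportional. Truncation changes this relation by negligible terms. Together with the reflection $s\to-s$, this shows that
\begin{equation}\label{polePhi}
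\Big(1-\frac{\gamma_i\sigma_{\eta_i}}{s-s_i}\Big)\Phi(s)\quad\text{has a negligible polar part at }s_i .
\end{equation}
We evaluate the ratio $\gamma_i$ at $s=\epsilon\xi+\delta/2$ using \eqref{g}, and propagate it using \eqref{Phishift}. For $r>0$ this gives
\begin{gather}
\gamma_{\epsilon,1/2}=\frac{\chi\,\Theta^\epsilon}{1-a^{-2\epsilon}},\qquad\gamma_{\epsilon,r+1}=\frac{\gamma_{\epsilon,r}}{\ell(s_i)^2},\qquad\gamma_{-\epsilon,-r}=-\frac{\gamma_{\epsilon,r}}{\chi^2},\label{gam}\\
\Theta=\frac{K(-\alpha)\,g(2\xi-\delta/2)}{K(-1/\alpha)\,g(-2\xi-\delta/2)}\simeq\frac{iq^{-1/4}z\vartheta}{a\chi^2}\exp\Big(-\sum_{j\ge1}\frac{C_j}ja^{-2j}\Big).\notag
\end{gather}
The last form follows from the inversion relation and the expansion in \eqref{g}. The factor $\vartheta=1+O(\Qm)$ collects the series in $\Qm$ alone, and we shall find that $\vartheta=1$.

Let $i+1$ denote the site $(\epsilon,r+1)$. Two consequences of \eqref{gam} are
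\begin{equation}\label{rec}
\gamma_{i+1}=\gamma_i\,\ell(s_i)^{-2\eta_i}\quad(r\ne-\tfrac12),\qquad\gamma_{\epsilon,-1/2}\,\gamma_{\epsilon,1/2}=\frac1{4\sinh^2\xi} .
\end{equation}
Solving the recursion, with $[l]!=[1]\cdots[l]$, we obtain $\gamma_i\simeq U_\epsilon(r)^{\eta_i}/([|r|-\frac12]!)^2$, where
\begin{equation}\label{U}
\begin{aligned}
U_+(r)&=\frac{iz\vartheta}\chi\,a^{-2r}q^{-\frac{r^2}2-\frac18}\exp\Big(-2\sum_{j\ge1}\frac{a^{-2j}q^{-jr}}{j[j]}\Big),\\
U_-(r)&=\frac{i\chi^3}{z\vartheta}\,a^{-2r}q^{\frac{r^2}2+\frac18}\exp\Big(2\sum_{j\ge1}\frac{a^{-2j}q^{jr}}{j[j]}\Big).
\end{aligned}
\end{equation}
Up to powers of $\mu$, the size of $\gamma_i$ is $|z|^{\eta_i/2}|a|^{-2|r|}$.

\subsection{Nonperturbative corrections}

To remove the poles of $\Phi$ we use \eqref{inteq} a second time. Keep the sites with $|r|<M'$, where $M'\ge M$ is large enough to include all the poles. Let $m_\pm$ consist of the masses $\gamma_i$ at the sites with $\eta_i=\pm$, and call the solution $H$.

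The products of weights with opposite $\eta_i$ are exponentially small. Hence $H$ exists, is rational in $Z$ and is moderate away from the sites. By construction,
\begin{equation}\label{poleH}
H=\widehat H_i\Big(1-\frac{\gamma_i\sigma_{\eta_i}}{s-s_i}\Big),\qquad\widehat H_i\text{ regular at }s_i .
\end{equation}
By \eqref{polePhi}, the polar parts of $H\Phi$ are negligible. We subtract them, as rational functions of $Z$ vanishing at infinity, and call the result $\widetilde Y$.

The matrix $R=Y\widetilde Y^{-1}$ is bounded and tends to $1$ at $+\infty$. Its boundary values on the two contours obey $R_+=R_-(1+V)$, where $V$ is negligible, analytic near the contours and exponentially decaying along them. Therefore
\begin{equation}
R(s)=1+\int\frac{dt}{2\pi i}\frac{R_-(t)V(t)}{1-e^{s-t}} .
\end{equation}
Displacing the contours away from $s$, we find that $\sup|R-1|$ is at most a negligible multiple of $\sup|R|$. Thus $R\simeq1$ and $Y\simeq H\Phi$. The relations \eqref{AB} extend this estimate to any bounded region of the $s$-plane. It then follows from \eqref{Phishift} that
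\begin{equation}\label{LH}
L\simeq H(s+\delta)\,\ell^{-\sigma_3}H(s)^{-1}
\end{equation}
on the circle $|Z|=1$.

The relations \eqref{rec} are precisely the conditions for the right-hand side of \eqref{LH} to be regular at the sites. The only poles left are at the ends of the truncated lattice, and their residues are negligible. So \eqref{LH} also holds near the sites and for the expansion coefficients at $Z=0$ and $Z=\infty$. The uniqueness of the formal solution now gives
\begin{equation}\label{YH}
\widehat Y\simeq H\,\widehat\phi^{\,\sigma_3},\qquad\log\widehat\phi=-\sum_{j\ge1}\frac{a^j+a^{-j}}{j[j]}Z^{-j},\qquad Y_0\simeq H(-\infty)\Phi_0 .
\end{equation}
In Appendix~\ref{appA} we compare \eqref{YH} with an exact symmetry of the matrix model and conclude that $\vartheta=1$.

\section{Computation of the Wilson loop}\label{sec4}

\subsection{Sum over partitions}

For the discrete measures, the sum \eqref{tau} runs over sets $S$ of sites with $\sum_{i\in S}\eta_i=0$. By Cauchy's determinant formula, the weight of $S$ is
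\begin{equation}\label{Wt}
{\rm Wt}(S)=\prod_{i\in S}\gamma_i\prod_{i<l}\Big(2\sinh\frac{s_i-s_l}2\Big)^{2\eta_i\eta_l}.
\end{equation}
We write $\vev{\cdots}$ for the normalized average.

The sites of $S$ with $\epsilon=+$ are the particles and holes of a Maya diagram, with some charge $m$ and partition $\lambda$. Its occupied positions are $r=m+\lambda_j-j+\frac12$. The sites with $\epsilon=-$ define a diagram with charge $-m$ and partition $\nu$. Put
\begin{equation}
\pi_j^\epsilon=\sum_{i\in S,\ \epsilon_i=\epsilon}\eta_iZ_i^j,\qquad\bar P_j^\epsilon=\frac{a^{\epsilon j}}{[j]},\qquad P_j^\epsilon=\bar P_j^\epsilon+\pi_j^\epsilon .
\end{equation}
Then $P_j^+=(aq^m)^jp_j(\lambda)$ and $P_j^-=(aq^m)^{-j}p_j(\nu)$. The replacement $a\to aq^m$ is the shift $\mu\to\mu+2\pi im$.

For a single diagram of charge $m$ we have
\begin{gather}
\sum_i\eta_ir_i=|\lambda|+\frac{m^2}2,\qquad\sum_i\eta_ir_i^2=\kappa_\lambda+2m|\lambda|+\frac{m^3}3-\frac m{12},\notag\\
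\prod_i\big([|r_i|-\tfrac12]!\big)^{-2}\prod_{i<l}[r_i-r_l]^{2\eta_i\eta_l}=\prod_{\square\in\lambda}[h(\square)]^{-2}.\label{hook}
\end{gather}
The last identity holds because the hooks of $\lambda$ are the pairs formed by an occupied position and an empty position below it. One writes the occupation numbers as those of the vacuum plus $\eta_i$, and expands.

The factors in \eqref{Wt} that connect the two diagrams multiply to
\begin{equation}
a^{-2m^2}q^{-m(|\lambda|+|\nu|+m^2)}\exp\Big(-2\sum_{j\ge1}\frac{\pi^+_{-j}\pi^-_j}j\Big).
\end{equation}
The exponentials in \eqref{U} complete $\pi^+_{-j}\pi_j^-$ to $P^+_{-j}P_j^--\bar P^+_{-j}\bar P_j^-$. Collecting all factors and using \eqref{chi}, we find
\begin{equation}\label{WtE}
{\rm Wt}(S)\simeq\Big(\frac{z^2}{\chi^4}\Big)^ma^{-4m^2}q^{-\frac m6-\frac{4m^3}3}\,\frac{\mathcal Z_{\lambda\nu}(\mu+2\pi im)}{\mathcal Z_{\emptyset\emptyset}(\mu)}
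\simeq\frac{e^{J_{\rm WS}(\mu)}}{\mathcal Z_{\emptyset\emptyset}(\mu)}\;E_m\;\big(\mathcal Z_{\lambda\nu}e^{-J_{\rm WS}}\big)(\mu+2\pi im).
\end{equation}
Thus $\vev{\cdots}$ consists of the vertex average at $\mu+2\pi im$, followed by the average over $m$ that appears in \eqref{main}.

\subsection{Evaluation of the residues}

Let $\omega_\pm=\tr(H^{-1}H'\sigma_\pm)$ and $\omega_3=\tr(H^{-1}H'\sigma_3)$. By \eqref{density}, $\rho_i=\gamma_i\omega_{\eta_i}(s_i)$ is the average of the indicator $1_{i\in S}$.

Applying \eqref{density} to an extra site at $s$ expresses $\omega_\pm(s)$ as a sum of weights \eqref{Wt}. The terms that already contain the site $i$ have a double zero at $s=s_i$. Hence
\begin{equation}\label{omega}
\gamma_i\omega'_{\eta_i}(s_i)=\Big\langle1_{i\in S}\sum_{l\in S,\ l\ne i}\eta_i\eta_l\coth\frac{s_i-s_l}2\Big\rangle,\qquad
\omega_3=2\sum_i\frac{\eta_i\rho_iZ_i}{Z-Z_i},
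\end{equation}
where the second formula follows from the residues in \eqref{poleH}. From \eqref{LH} we obtain
\begin{equation}\label{traces}
\begin{aligned}
\tr(L^{-1}L'H\sigma_\pm H^{-1})&\simeq\ell^{\mp2}\omega_\pm(s+\delta)-\omega_\pm(s),\\
\tr(L^{-1}L'H\sigma_3H^{-1})&\simeq\omega_3(s+\delta)-\omega_3(s)-2\ell'/\ell .
\end{aligned}
\end{equation}

We now substitute \eqref{YH} into \eqref{master}. The derivative acts either on $\widehat\phi$ and $\Phi_0$, or on $H$.

\paragraph{Diagonal factors.} The matrix $\dot\Phi_0\Phi_0^{-1}$ is proportional to $\sigma_3$. The second line of \eqref{traces} is regular at $Z=0$, so $\Phi_0$ does not contribute. At infinity the same line equals $-2-2\sum_j(1-q^{-j})\vev{P_j^++P_j^-}Z^{-j}$. With $v_j=\bar P_j^+-\bar P_j^-$, the contribution of $\widehat\phi$ is
\begin{equation}\label{Dn}
D_n=2\dot\xi\Big[v_n+\sum_{j=1}^{n-1}(1-q^{-j})\vev{P_j^++P_j^-}v_{n-j}\Big].
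\end{equation}

\paragraph{Derivative of $H$.} By the residue theorem, this part is the sum over the sites of the residues in $s$ of $Z^n\tr(L^{-1}L'\dot HH^{-1})$. Define
\begin{equation}
\mathcal D_i[f]=\dot\gamma_if(s_i)+\gamma_i\dot s_if'(s_i),\qquad X_i=\mathcal D_i[Z^n\omega_{\eta_i}].
\end{equation}
According to \eqref{poleH} and \eqref{traces}, the residue at $s_i$ is
\begin{equation}
X_i-\mathcal D_i\big[Z^n\ell^{-2\eta_i}\omega_{\eta_i}(s+\delta)\big]\equiv X_i-q^{-n}\big(X_{i+1}+\mathcal E_{i+1}\big).
\end{equation}
It remains to compute the quantities $\mathcal E_i$ defined by this relation. Let $F_\epsilon$ denote the site $(\epsilon,\frac12)$. For $i\ne F_\pm$, differentiating the first relation in \eqref{rec} gives
\begin{equation}\label{Ei}
\mathcal E_i=2\eta_i\rho_iZ_i^n\,\frac{\dot\ell}\ell(s_i-\delta)=-2\dot\xi\,\eta_i\rho_iZ_i^n\sum_\epsilon\frac{\epsilon Z_{F_\epsilon}}{Z_i-Z_{F_\epsilon}} .
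\end{equation}

For $F=F_\epsilon$, the double zero of $\ell^2$ meets a double pole of $\omega_-$. With $y=s-s_F$, equation \eqref{poleH} implies $y^2\omega_-=\gamma_F(1+\gamma_F\omega_+-y\omega_3)+O(y^2)$. Write $\omega_3=2\rho_F/y+\omega_3^{\rm reg}+O(y)$. The second relation in \eqref{rec} then gives
\begin{equation}
\gamma_{\epsilon,-1/2}\,\ell(s-\delta)^2\omega_-(s)=(1+\epsilon y\coth\xi)\big[1-\rho_F+y\big(\gamma_F\omega_+'(s_F)-\omega_3^{\rm reg}\big)\big]+O(y^2),
\end{equation}
and therefore
\begin{equation}\label{EF}
\mathcal E_F=Z_F^n\Big\{-\frac{\dot\gamma_F}{\gamma_F}-\dot\xi(1-\rho_F)\coth\xi+\epsilon\dot\xi\big[n(1-2\rho_F)-\omega_3^{\rm reg}\big]\Big\}.
\end{equation}
By \eqref{omega}, $\omega_3^{\rm reg}=2\sum_{i\ne F}\eta_i\rho_iZ_i/(Z_F-Z_i)-\rho_F$.

In the sum of \eqref{Ei} and \eqref{EF} the denominators cancel, because
\begin{equation}
\frac{Z_i^nZ_F-Z_F^nZ_i}{Z_i-Z_F}=\sum_{j=1}^{n-1}Z_i^jZ_F^{n-j}.
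\end{equation}
The terms proportional to $\rho_{F_\pm}$ supply the same polynomial for $i=F_\pm$. Using $Z_{F_+}^j-Z_{F_-}^j=(q^j-1)v_j$, we get
\begin{equation}\label{Esum}
\sum_i\mathcal E_i=-2\dot\xi\sum_{j=1}^{n-1}(q^{n-j}-1)v_{n-j}\vev{\pi_j^++\pi_j^-}
-q^{n/2}\sum_\epsilon a^{\epsilon n}\Big[\frac{\dot\gamma_{F_\epsilon}}{\gamma_{F_\epsilon}}+\dot\xi(\coth\xi-\epsilon n)\Big].
\end{equation}
The ends of the truncated lattice contribute negligible terms.

Altogether, $(1-q^{-n})\cW_n\simeq D_n+(1-q^{-n})\sum_iX_i-q^{-n}\sum_i\mathcal E_i$. Inserting \eqref{Dn} and \eqref{Esum}, we arrive at
\begin{equation}\label{three}
\cW_n\simeq\sum_iX_i+2\dot\xi\sum_{j=1}^{n-1}v_{n-j}\vev{\pi_j^++\pi_j^-}+\cW_n^{\rm vac},
\end{equation}
where the last term involves no average:
\begin{equation}\label{vac}
[n]\cW_n^{\rm vac}=\sum_\epsilon a^{\epsilon n}\Big[\frac{\dot\gamma_{F_\epsilon}}{\gamma_{F_\epsilon}}+\dot\xi(\coth\xi-\epsilon n)\Big]
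+2\dot\xi\Big[q^{\frac n2}v_n+\sum_{j=1}^{n-1}q^{\frac{n-j}2}(a^j+a^{-j})v_{n-j}\Big].
\end{equation}

\subsection{Closed formula}

Introduce the quadratic form
\begin{equation}
\mathcal Q[P]=\sum_{j=1}^{n-1}\big(P_j^+P^+_{n-j}+2P_j^+P^-_{n-j}-P_j^-P^-_{n-j}\big)+4\sum_{j\ge1}P^+_{-j}P^-_{n+j},
\end{equation}
and put $\beta_+=1-\dot\chi/\chi$ and $\beta_-=3\dot\chi/\chi-1$. It follows from \eqref{U} that
\begin{equation}\label{gdot}
\eta_i\frac{\dot\gamma_i}{\gamma_i}\simeq\beta_\epsilon-2r\dot\xi+4\dot\xi\sum_{j\ge1}
\begin{cases}Z_i^{-j}\bar P_j^-,&\epsilon=+,\\[1mm] Z_i^j\bar P^+_{-j},&\epsilon=-.\end{cases}
\end{equation}
By \eqref{omega}, $\sum_iX_i$ is the average of
\begin{equation}\label{Xsum}
\sum_{i\in S}Z_i^n\frac{\dot\gamma_i}{\gamma_i}+n\dot\xi\sum_{i\in S}\epsilon_iZ_i^n+\dot\xi\sum_{i<l}\eta_i\eta_l(\epsilon_iZ_i^n-\epsilon_lZ_l^n)\frac{Z_i+Z_l}{Z_i-Z_l} .
\end{equation}
We rewrite \eqref{three} in three steps.

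\paragraph{Pair terms.} For $\epsilon_i=\epsilon_l$ the summand in the last term of \eqref{Xsum} is a polynomial. Together with the middle term, these pairs give
\[
\dot\xi\sum_\epsilon\epsilon\Big(\pi_0^\epsilon\pi_n^\epsilon+\sum_{j=1}^{n-1}\pi_j^\epsilon\pi^\epsilon_{n-j}\Big).
\]
For $\epsilon_i\ne\epsilon_l$ we expand in powers of $a^{-2}$ and obtain
\[
\dot\xi\Big(\pi_n^+\pi_0^-+\pi_0^+\pi_n^-+2\sum_{j\ge1}(\pi^+_{n-j}\pi_j^-+\pi^+_{-j}\pi^-_{n+j})\Big).
\]
Since $\pi_0^\pm=\pm m$, the total is $\dot\xi(\mathcal Q[\pi]+4m\pi_n^-)$.

\paragraph{Linear terms.} The series in \eqref{gdot} combines with the second term of \eqref{three} into
\[
\dot\xi\big(\mathcal Q[P]-\mathcal Q[\pi]-\mathcal Q[\bar P]+4m\bar P_n^-\big).
\]
The rest of \eqref{gdot} contributes $\sum_\epsilon\beta_\epsilon\pi_n^\epsilon-2\dot\xi\sum_{i\in S}\eta_ir_iZ_i^n$.

\paragraph{Vacuum term.} We substitute \eqref{gdot} into \eqref{vac} and use $2q^{\pm j/2}/[j]=C_j\pm1$. This gives
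\begin{align}
[n]\cW_n^{\rm vac}\simeq\sum_\epsilon\beta_\epsilon a^{\epsilon n}&+\dot\xi(a^n-a^{-n})\Big(\sum_{j=1}^nC_j+2\sum_{j\ge1}C_ja^{-2j}\Big)\notag\\
&+\dot\xi\sum_{j=1}^{n-1}C_j(a^{2j-n}-a^{n-2j}).
\end{align}
The identities $2[n]/([j][n-j])=C_j+C_{n-j}$ and $2[n]/([j][n+j])=C_j-C_{n+j}$ turn this into
\begin{equation}
\cW_n^{\rm vac}\simeq\sum_\epsilon(\beta_\epsilon+\dot\xi C_n)\bar P_n^\epsilon+\dot\xi\,\mathcal Q[\bar P].
\end{equation}

Adding the three contributions, we find
\begin{equation}
\cW_n\simeq\Big\langle\sum_\epsilon\beta_\epsilon P_n^\epsilon+\dot\xi\Big(\mathcal Q[P]+4mP_n^-+C_n\sum_\epsilon\bar P_n^\epsilon-2\sum_{i\in S}\eta_ir_iZ_i^n\Big)\Big\rangle .
\end{equation}
For each of the two diagrams, differentiating $a^{-\epsilon j}P_j^\epsilon$ with respect to $j$ gives
\begin{equation}
\sum_i\eta_ir_iZ_i^n-\tfrac12C_n\bar P_n^\epsilon=(aq^m)^{\epsilon n}\tilde p_n+\epsilon mP_n^\epsilon .
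\end{equation}
Also, $\dot\chi/\chi\simeq\frac12+\frac i2\partial_\mu\widetilde\varphi$ by \eqref{chi}, and $\dot\xi=2f_{\rm m}/k$. Using \eqref{fm}, we obtain
\begin{equation}\label{final}
\cW_n\simeq\Big\langle\frac{P_n^++P_n^-}2+\frac{2f_{\rm m}}k\Big[i\Big(\frac{\mue+2\pi im}\pi-kV_{\rm m}\Big)(P_n^+-3P_n^-)+(aq^m)^n\mathcal O_n\Big]\Big\rangle,
\end{equation}
where $\mathcal O_n$ is the expression \eqref{On} evaluated at $\mu+2\pi im$.

The charge $m$ enters the insertion only through the shift $\mu\to\mu+2\pi im$. Moreover, $a^n/[n]=i^{n-1}e^{2n\mue/k}/(2\sin(2\pi n/k))$. In view of \eqref{WtE}, the relation \eqref{final} is \eqref{main}--\eqref{Wn}. Taking $M$ large enough, we have proved the estimate \eqref{error} uniformly on the circle $|k-k_0|=\mu^{-3}$.

\subsection{Rational and integer levels}\label{sec:rat}

By Appendix~\ref{appB}, $\cW_n$ is holomorphic in $k$ inside the circle. For large $\mu$, the finite sum $\cW_n^\Lambda$ can have a pole there only at $k_0$.

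Integrate $\cW_n-\cW_n^\Lambda$ around the circle against nonnegative powers of $k-k_0$. This shows that every coefficient of the polar part of $\cW_n^\Lambda$ obeys the bound \eqref{error}. On the other hand, such a coefficient is a finite sum of terms \eqref{terms} at $k=k_0$, all with $4l/k_0+2\ell<\Lambda$. The phases with different $j$ are asymptotically orthogonal in the mean, so the bound forces the coefficient to vanish, separately for each $j$ and each decay rate. Hence $\cW_n^\Lambda$ is regular at $k_0$, and the maximum principle gives \eqref{error} at $k=k_0$.

It remains to separate the cancellation in $\sW_n$ from that in $E_m$. Assign to each term its decay rate at $k_0$, relative to the leading term of the series it belongs to, and call this its degree. Both series are regular in degree zero. Suppose that $\sW_n$ and $E_1$ are regular in all degrees below $d$. The same is then true of every $E_m$, which is a product of shifts of $E_1$ or of $1/E_1$.

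The $j=0$ part of \eqref{main} is $\sW_n$ plus terms with additional factors of $\Qw^2$. Those terms are regular in degree $d$, so $\sW_n$ is too. The $j=1$ part is $E_1[\sW_n(\mu+2\pi i)-\sW_n(\mu)]$, again up to more strongly suppressed terms. The leading term of the bracket is nonzero because $q^n\ne1$ for $k>2n$. So $E_1$ is regular in degree $d$ as well. Induction on $d$ completes the proof of the theorem.

\subsection{Comparison with the bootstrap}

Two iterations of \eqref{Keq} give
\begin{equation}
\begin{aligned}
\Delta&=\qq+(1+\qq+\qq^2)\alpha^{-2}+\dots,\\
\log K(0)&=\frac{\qq(\qq+1)}{\qq-1}\alpha^{-2}+\frac{3\qq^4+4\qq^3+5\qq^2+4\qq+2}{2(\qq^2-1)}\alpha^{-4}+\dots
\end{aligned}
\end{equation}
From \eqref{mueff} and \eqref{fm} we then get
\begin{equation}
\begin{aligned}
\mue&=\mu-2\cos\tfrac{\pi k}2\,e^{-2\mu}-(4+5\cos\pi k)e^{-4\mu}+\dots,\\
V_{\rm m}&=\cos\tfrac{\pi k}2\cot\tfrac{\pi k}2\,\Qm+\cot\pi k\,(4+5\cos\pi k)\Qm^2+\dots,
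\end{aligned}
\end{equation}
in agreement with \cite{BKT2}.

Keeping the partitions with $|\lambda|+|\nu|\le2$ in \eqref{fw}, we find for every $n$
\begin{equation}
f_{\rm w}=1+\frac{[n]^2}{[1]^2}\Big[Q+\Big(2+\frac{[n-1]^2}{[2]^2}\Big)Q^2\Big]-3Q^n\Big(1+\frac{[n]^2}{[1]^2}Q\Big)+O(Q^3).
\end{equation}
For $n=1$ this is $1+2\Qw-\Qw^2$. The formula \eqref{Yw} gives
\begin{align}
n=1:&\quad Y_{\rm w}=-\cot\tfrac{2\pi}k+2\cot\tfrac{2\pi}k\,\Qw-2\cot\tfrac{4\pi}k\,\Qw^2+\dots,\\
n=2:&\quad f_{\rm w}Y_{\rm w}=-\cot\tfrac{2\pi}k-\cot\tfrac{4\pi}k+2\cot\tfrac{2\pi}k\,(\Qw-\Qw^2)+\dots,\\
n\ge2:&\quad Y_{\rm w}=-\sum_{j=1}^n\cot\tfrac{2\pi j}k+\frac{\sin\frac{2\pi n}k\big(\cos^2\frac{2\pi n}k-\cos\frac{4\pi}k\big)}{\sin^3\frac{2\pi}k\,\sin\frac{2\pi(n-1)}k}\,\Qw+\dots
\end{align}
These expansions reproduce the corresponding bootstrap results of \cite{BKT2}. They serve as checks and are not used in the proof.

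\section{Conclusions}\label{sec5}

We have determined the complete instanton expansion of the $1/6$ BPS Wilson loop in the grand canonical ensemble, for all winding numbers and all levels at which the matrix integral converges. The world-sheet sector is computed by the same sum over partitions as the closed topological string. The function $f_{\rm w}$ is an insertion linear in the power sums of the two partitions, and $f_{\rm w}Y_{\rm w}$ is a quadratic one. The membrane sector enters only through $\mue$ and $\widetilde J_b$, neither of which depends on the winding number. The factorized form \eqref{BKT} found in \cite{BKT2} therefore holds to all orders.

Our statement is asymptotic, and we have not addressed the convergence of the series. It also concerns the grand canonical average at real $\mu$. Passing to fixed $N$ requires in addition the expansion of $\Xi$ itself and the extension of both expansions to complex $\mu$, which we have not treated.

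The relations \eqref{inteq} and \eqref{density} hold for arbitrary weights. It would be natural to use them for products of traces, and hence for $1/6$ BPS loops in higher representations. It would also be interesting to find an enumerative meaning for the insertion \eqref{On}.

\appendix

\section{Two symmetry relations}\label{appA}

Take $k$ real and large, and define
\begin{equation}
F_N^\pm(u,v)=\int\prod_{j=0}^{2N}\frac{ds_j}{2\pi}\,w(s_j)^{\pm(-1)^j}\prod_{j=1}^{2N}\frac1{2\cosh\frac{s_{j-1}-s_j}2}\;e^{-ius_0+ivs_{2N}} .
\end{equation}
Iterating \eqref{inteq}, we obtain for small $z$
\begin{equation}
\begin{gathered}
(Y_0)_{12}=iz\sum_N(-z)^NF_N^+(-\tfrac i2,-\tfrac i2),\qquad(Y_0)_{21}=i\sum_N(-z)^NF_N^-(-\tfrac i2,-\tfrac i2),\\
(\widehat Y_1)_{21}=i\sum_N(-z)^NF_N^-(\tfrac i2,-\tfrac i2).
\end{gathered}
\end{equation}
We Fourier transform the hyperbolic factors and perform the Gaussian integrals. With $y_0=u$ and $y_{2N+1}=v$,
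\begin{equation}
F_N^\pm(u,v)=\frac{e^{\pm\frac{i\pi}4\mp\frac{i\pi}k(u^2+v^2)}}{k^{N+1/2}}\int_{\mathbb R^{2N}}\prod_{j=1}^{2N}\frac{dy_j}{2\cosh\pi y_j}\exp\Big(\pm\frac{2\pi i}k\sum_{j=0}^{2N}(-1)^jy_jy_{j+1}\Big).
\end{equation}
Reversing the sign of $y_j$ for even $j$ shows that the integrals in $F_N^+(u,v)$ and $F_N^-(-u,v)$ are equal. In addition, $F_N^+(-\frac i2,-\frac i2)$ and $F_N^-(-\frac i2,-\frac i2)$ are complex conjugates. By analytic continuation, for all $z>0$,
\begin{equation}\label{sym}
z(\widehat Y_1)_{21}=-iq^{-1/4}(Y_0)_{12},\qquad\overline{(Y_0)_{12}}=-z(Y_0)_{21} .
\end{equation}

Now let $k$ be irrational. Equations \eqref{YH} and \eqref{U} give
\begin{equation}
(Y_0)_{12}\sim-\chi,\qquad(Y_0)_{21}\sim\frac1\chi,\qquad(\widehat Y_1)_{21}\sim-\gamma_{+,-1/2}\,aq^{-1/2}\sim\frac{iq^{-1/4}\chi}{z\vartheta},
\end{equation}
up to relative corrections that all contain a positive power of $\Qw$. The rates $4l/k+2\ell$ are distinct, so the terms without $\Qw$ must satisfy \eqref{sym} by themselves, to all orders in $\Qm$.

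The first relation gives $\vartheta=1$. The coefficients of $\vartheta$ are rational in $\qq^{1/2}$, so this holds for all $k$. The second relation gives $|\chi|^2=z$, which means that $\widetilde\varphi$ is real as a series in $e^{-2\mu}$. Its terms linear in $\mu$ show that $\mue$ is real, and the remaining terms then show that $\widetilde J_b$ is real.

\section{Absence of zeros of $\Xi$}\label{appB}

The Fermi gas representation \cite{MP} reads
\begin{equation}
\Xi=\det\big(1+z\,\mathsf h(\sqrt k\,\hat x)\,\mathsf h(\sqrt k\,\hat p)\big),\qquad\mathsf h(y)=\frac1{2\cosh(y/2)},\qquad[\hat x,\hat p]=2\pi i .
\end{equation}
Both sides are analytic in $k$ near the positive axis. Let the arguments of $k$ and $z$ be $O(\mu^{-3})$.

Replace $\mathsf h(\sqrt k\,y)$ by the constant $|z|^{-3}$ for $|y|>C\mu$. For a suitable $C$, this changes the function by $O(|z|^{-3})$, and the new function has a uniformly small argument. Denote the modified operators by $\mathsf X$ and $\mathsf P$.

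The bounded operator $\mathsf X^{-1}+z\mathsf P$ has real part at least $1$, so its inverse has norm at most $1$. Therefore
\begin{equation}
(1+z\mathsf X\mathsf P)^{-1}=1-(\mathsf X^{-1}+z\mathsf P)^{-1}z\mathsf P
\end{equation}
has norm at most $1+|z|$. The original operator differs from $1+z\mathsf X\mathsf P$ by $O(|z|^{-2})$ in norm. It is thus invertible for large $\mu$, and $\Xi\ne0$.

\end{document}
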